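\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\Sym{\operatorname{Sym}}
\def\e{\operatorname{e}}
\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\c{\mathfrak c}
\def\K{\mathrm K}
\def\T{\mathrm T}
\def\A{\mathcal A}
\def\B{\mathcal B}

\begin{document}

\title{Huneke--Wiegand conjecture for ideals below multiplicity $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a one-dimensional Gorenstein local ring, and let $I$ be a nonprincipal faithful ideal such that $I\otimes_RI^*$ is torsionfree. We prove that $I$ or $I^*$ needs at least four generators, that $R$ has multiplicity at least $20$, and that the multiplicity is at least $24$ unless the two numbers of generators are $3$ and $4$. The number $24$ is optimal. In particular, the Huneke--Wiegand conjecture for two-generated ideals holds exactly up to multiplicity $23$. A consequence in higher dimension is also given.
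\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a one-dimensional Cohen--Macaulay local ring $R$, and put $I^*=\Hom_R(I,R)$. This paper asks how singular $R$ must be for $I\otimes_RI^*$ to be torsionfree while $I$ is not principal. The question comes from the ideal case of a conjecture of Huneke and Wiegand.

\begin{conj}[\cite{HW}]\label{conj}
Over a one-dimensional Gorenstein local domain $R$, every ideal $I$ for which $I\otimes_RI^*$ is torsionfree is principal.
\end{conj}

Goto, Takahashi, Taniguchi and Truong \cite[Theorem 1.4]{GTTT} approached it through the multiplicity $\e(R)$. For a ring with canonical module $\K_R$ and $\e(R)\le6$, they showed that a faithful ideal $I$ is isomorphic to $R$ or $\K_R$ whenever $I\otimes_R\Hom_R(I,\K_R)$ is torsionfree. Thus Conjecture \ref{conj} holds for $\e(R)\le 6$. Huneke, Iyengar and Wiegand \cite{HIW} proved the conjecture for $\e(R)\le8$, and for complete intersections with $\e(R)\le10$. Garc\'ia-S\'anchez, Jafari and Ojeda \cite{GJO} reached multiplicity $9$ for monomial ideals of Gorenstein numerical semigroup rings. In any multiplicity, the conjecture holds when both $I$ and $I^*$ are two-generated (\cite{He}, \cite[Proposition 3.1]{HIW}).

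Conjecture \ref{conj} is now known to be false. Pham \cite{P} gave a counterexample of multiplicity $56$, and Christensen, Gerko and Iyengar \cite[Example 3.3]{CGI} gave one of multiplicity $24$. In both the ideal is two-generated. Our main result closes the gap between $8$ and $24$, apart from one pair of numbers of generators. Below, $\mu(-)$ is the minimal number of generators.

\begin{thm}\label{main}
Let $R$ be a Gorenstein local ring of dimension one. Let $I$ be a nonprincipal faithful ideal such that $I\otimes_RI^*$ is torsionfree, and put $r=\mu(I)$, $s=\mu(I^*)$.
\begin{enumerate}[\rm(1)]
\item One has $\max\{r,s\}\ge4$.
\item If $\{r,s\}\ne\{3,4\}$, then $\e(R)\ge24$.
\item If $\{r,s\}=\{3,4\}$, then $\e(R)\ge20$.
\end{enumerate}
\end{thm}

So Conjecture \ref{conj} holds for all ideals when $\e(R)\le19$, and for two-generated ideals when $\e(R)\le23$. The example of \cite{CGI} attains the bound in (2), and therefore has the least multiplicity among all two-generated counterexamples. We have not been able to decide whether $\{r,s\}=\{3,4\}$ can occur with $20\le\e(R)\le23$. This is the only case that remains open below multiplicity $24$.

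As in \cite[Corollary 1.5]{GTTT}, where the bound is $6$, there is a consequence in arbitrary dimension.

\begin{cor}\label{higher}
Let $R$ be a Cohen--Macaulay local ring of positive dimension, and let $I$ be a faithful ideal with $I\otimes_RI^*$ reflexive. Suppose that at each prime $\mathfrak p$ of height one the ring $R_{\mathfrak p}$ is Gorenstein, and that either $\e(R_{\mathfrak p})\le19$, or $\e(R_{\mathfrak p})\le23$ and $\mu(I_{\mathfrak p})\le2$. Then $I$ is principal.
\end{cor}

The proof has three ingredients. In Section 2 we replace the inequality $\e(R)>(r+1)s$ of \cite[Theorem 1.4 (1)]{GTTT} by $\e(R)\ge(r+1)(s+1)$. In Section 3 a discriminant computation shows that, when $r,s\le3$, the torsion of $I\otimes_RI^*$ is at least as long as the quotient of $R$ by the trace ideal of $I$. Section 4 collects three lemmas on symmetric squares and Hilbert functions, and Section 5 applies them to two-generated ideals. Theorem \ref{main} and Corollary \ref{higher} are deduced in Section 6.

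Except in Corollary \ref{higher}, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension one with total ring of fractions $Q$. We write $\ell(-)$ for length and $\T(-)$ for the torsion submodule. Passing to $R[t]_{\m R[t]}$ changes none of our hypotheses or invariants, so we assume that $k$ is infinite.

\section{A lower bound for the multiplicity}

Let $I$ and $J$ be $R$-modules, generated by the entries of the column vectors $a=(a_1,\dots,a_r)$ and $b=(b_1,\dots,b_s)$. The module $R^{r\times s}=R^r\otimes_RR^s$ maps onto $I^{\oplus s}$ and onto $J^{\oplus r}$, and $I\otimes_RJ$ is its quotient by the sum of the two kernels. This gives an exact sequence
\begin{equation}\label{seq}
0\to W\to R^{r\times s}\xrightarrow{\ \partial\ }I^{\oplus s}\oplus J^{\oplus r}\to I\otimes_RJ\to0 .
\end{equation}
Here $\partial(\Theta)=(a^{\mathsf T}\Theta,\Theta b)$, and the last map sends $(u,v)$ to $\sum u_j\otimes b_j-\sum a_i\otimes v_i$.

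As in \cite[Proposition 3.4]{HIW}, we compare the number of generators of an auxiliary module with its multiplicity. The ring need not be Gorenstein for this step.

\begin{prop}\label{CM}
Suppose that $R$ has a canonical module $\K_R$. Let $I$ be a faithful ideal, and put $J=\Hom_R(I,\K_R)$, $r=\mu(I)$, $s=\mu(J)$. If $I\otimes_RJ$ is torsionfree and $r,s\ge2$, then $\e(R)\ge(r+1)(s+1)$.
\end{prop}

\begin{proof}
The evaluation map $I\otimes_RJ\to\K_R$ becomes bijective over $Q$. It therefore identifies $I\otimes_RJ$ with a submodule $L$ of finite colength in $\K_R$, and $\mu(L)=rs$. Take $a$ and $b$ minimal. All terms of \eqref{seq} are maximal Cohen--Macaulay, so its $\K_R$-dual is exact \cite[Theorem 3.3.10]{BH}. In particular
\[
J^{\oplus s}\oplus I^{\oplus r}\to\K_R^{\,r\times s}\to\Hom_R(W,\K_R)\to0
\]
is exact. With $z=(b_j(a_i))\in L^{r\times s}$, the image of the first map is
\[
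C=\{zD+D'z\mid D\in R^{s\times s},\ D'\in R^{r\times r}\}.
\]
The two identity matrices give the same element $z$, so $\mu(C)\le r^2+s^2-1$.

The module $N=L^{r\times s}/C$ has finite colength in $\Hom_R(W,\K_R)$. Hence it is maximal Cohen--Macaulay, of multiplicity $\e(W)=(r-1)(s-1)\e(R)$. It follows that
\[
(r-1)(s-1)\e(R)\ge\mu(N)\ge r^2s^2-(r^2+s^2-1)=(r^2-1)(s^2-1).\qedhere
\]
\end{proof}

In particular $6$ can be replaced by $8$ in \cite[Theorem 1.4 (2)]{GTTT}, and by \cite[Example 7.3]{GTTT} it cannot be replaced by $9$.

\begin{setting}\label{set}
From now on $R$ is Gorenstein, $I$ is a fractional ideal containing a unit of $Q$, $J=R:I\cong I^*$, and $L=IJ\subseteq R$. Colons are taken in $Q$.
\end{setting}

The kernel of the multiplication $I\otimes_RJ\to L$ is $\T(I\otimes_RJ)$, and $L=R$ exactly when $I$ is principal. For fractional ideals $V\subseteq U$ containing units of $Q$, Gorenstein duality gives $R:(R:U)=U$ and $\ell((R:V)/(R:U))=\ell(U/V)$.

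\section{The case where $r,s\le3$}

The result of this section involves no condition on the multiplicity.

\begin{thm}\label{three}
In Setting \ref{set}, if $\mu(I)\le3$ and $\mu(J)\le3$, then
\[
\ell(\T(I\otimes_RJ))\ge\ell(R/L).
\]
\end{thm}

\begin{proof}
Choose generators $a_1,a_2,a_3$ of $I$ and $b_1,b_2,b_3$ of $J$, not necessarily minimal, such that $a_1$ and $b_1$ are units of $Q$. After rescaling $I$ and $J$ we have $a_1=1$. Then $c=b_1$ lies in $J\subseteq R$. Put
\[
n=\ell(R/cR)=\ell(I/R)+\ell(J/cR),\qquad \tau=\ell(\T(I\otimes_RJ)).
\]
Let $W$ and $\partial$ be as in \eqref{seq}. Let $\pi:R^{3\times3}\to R^4$ be the projection to the lower right $2\times2$ block, and put $M=\Ker\pi$. We shall compute $\ell(R^4/\pi W)$ and then bound it from above.

Write $(u_1,u_2,u_3;v_1,v_2,v_3)$ for the coordinates on $I^{\oplus3}\oplus J^{\oplus3}$, and put $w=(1,0,0;0,0,0)$. With $E_{ij}$ the matrix units, consider
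\[
w,\ \partial E_{11},\ \partial E_{21},\ \partial E_{31},\ \partial E_{12},\ \partial E_{13}.
\]
In the ordered coordinates $u_1,v_1,v_2,v_3,u_2,u_3$, these six elements form a triangular matrix with diagonal $1,c,c,c,1,1$. So $\partial$ is injective on $M$, and $Rw\oplus\partial M$ has colength $3\ell(I/R)+3\ell(J/cR)=3n$ in $I^{\oplus3}\oplus J^{\oplus3}$.

The surjection $\varepsilon:I^{\oplus3}\oplus J^{\oplus3}\to L$ induced by \eqref{seq} kills $\partial M$ and sends $w$ to the nonzerodivisor $c$. Therefore
\[
\ell(\Ker\varepsilon/\partial M)=3n-\ell(L/cR)=2n+\ell(R/L).
\]
Moreover $\ell(\Ker\varepsilon/\Im\partial)=\tau$, and $\Im\partial/\partial M\cong R^{3\times3}/(W+M)\cong R^4/\pi W$. We conclude that $\pi$ is injective on $W$ and that
\begin{equation}\label{index}
\ell(R^4/\pi W)=2n+\ell(R/L)-\tau .
\end{equation}

Identify $QW\subseteq Q^{3\times3}$ with $Q^4$ by $\pi$, and consider the symmetric form
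\[
\langle\Theta,\Theta'\rangle=\Theta_{22}\Theta'_{33}+\Theta_{33}\Theta'_{22}-\Theta_{23}\Theta'_{32}-\Theta_{32}\Theta'_{23}.
\]
It is unimodular on $R^4$. Let $W^\sharp=\{\Theta\in QW\mid\langle\Theta,W\rangle\subseteq R\}$. Then $W\subseteq R^4\subseteq W^\sharp$ and $W^\sharp/R^4\cong\Ext^1_R(R^4/W,R)$. As $R$ is Gorenstein, $\ell(W^\sharp/W)=2\ell(R^4/W)$.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $Q^3$. Using the cross product, put $\Theta^{pq}=(a\times\mathbf e_p)(b\times\mathbf e_q)^{\mathsf T}$. Its entries are $0$ or $\pm a_ib_j$, so it belongs to $W$. The $Q$-module $QW$ is spanned by the matrices $uv^{\mathsf T}$ with $a\cdot u=b\cdot v=0$, and for these
\[
\langle uv^{\mathsf T},\Theta^{pq}\rangle=\bigl(u\times(a\times\mathbf e_p)\bigr)_1\,\bigl(v\times(b\times\mathbf e_q)\bigr)_1=a_1u_p\,b_1v_q .
\]
Thus $\langle\Theta,\Theta^{pq}\rangle=c\,\Theta_{pq}$ for all $\Theta\in QW$ and all $p,q$. This shows that $cW^\sharp\subseteq QW\cap R^{3\times3}=W$, whence
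\[
2\ell(R^4/W)=\ell(W^\sharp/W)\le\ell(W^\sharp/cW^\sharp)=4n .
\]
Comparison with \eqref{index} gives $\tau\ge\ell(R/L)$.
\end{proof}

\section{Symmetric squares and Hilbert functions}

Let $\varphi_m(y)$ be the maximum of $\sum_{i=1}^m(i-1)d_i$ over the integers $d_1\ge\dots\ge d_m\ge0$ with sum $y$. It is attained when the $d_i$ differ by at most one, and $\varphi_m(y)\le(m-1)y/2$.

By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, a standard graded $k$-algebra $\A$ with $\dim_k\A_2=y$ satisfies $\dim_k\A_3\le y^{\langle2\rangle}$. We put $\psi(y)=y^{\langle2\rangle}-y$. The values needed below are the following.
\[
\begin{array}{c|cccccccccccc}
y&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
\varphi_3&0&0&1&3&3&4&6&6&7&9&9&10\\
\varphi_4&0&0&1&3&6&6&7&9&12&12&13&15\\
\varphi_5&0&0&1&3&6&10&10&11&13&&&\\
\psi&0&0&0&1&1&2&4&4&5&&&
\end{array}
\]

\begin{lem}\label{sym}
If a module $Y$ of finite length is generated by $m$ elements, then $\ell(\Sym^2Y)\le\ell(Y)+\varphi_m(\ell(Y))$.
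\end{lem}

\begin{proof}
Let $y_1,\dots,y_m$ generate $Y$. Put $\c_i=(Ry_1+\dots+Ry_{i-1}):_Ry_i$ and $l_i=\ell(R/\c_i)$, so that $\sum l_i=\ell(Y)$. Filter $\Sym^2Y$ by adjoining the $y_iy_j$ with $i\le j$ in lexicographic order. The factor generated by $y_iy_j$ is killed by $\c_i+\c_j$. Hence
\[
\ell(\Sym^2Y)\le\sum_{i\le j}\min\{l_i,l_j\}=\sum_i i\,d_i,
\]
where $(d_i)$ is the decreasing rearrangement of $(l_i)$.
\end{proof}

\begin{lem}\label{mac}
Let $\B$ be a graded quotient of a polynomial ring over $R$, with $u=\ell(\B_2)\le8$. Then $\ell(\B_3)\le u+\psi(u)$. If $u\le7$ and $\ell(\B_3)\ge u+3$, then $\A=\B/\m\B$ satisfies $\dim_k\A_2\ge6$ and $\dim_k\A_3\ge\dim_k\A_2+3$.
\end{lem}

\begin{proof}
Take a chain of ideals $R=\c_0\supset\c_1=\m\supset\dots\supset\c_N$ with simple factors and $\c_N\B_2=0$. Each $\c_i\B/\c_{i+1}\B$ is a quotient of $\A$. Let $u_i$ be its dimension in degree two, so that $\sum u_i=u$ and $u_i\le u_0$. Its dimension in degree three is at most $u_i+\psi(u_i)$, and the table gives $\sum\psi(u_i)\le\psi(u)$.

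If $u\le7$ and all $u_i\le5$, then $\sum\psi(u_i)\le2$. So in the second assertion $u_0\ge6$. Then $u_i\le1$ and $\psi(u_i)=0$ for $i>0$, and the growth by $3$ must take place in $\A$.
\end{proof}

\begin{lem}\label{quad}
Let $S=k[Z_1,\dots,Z_4]$, and let $\A=S/\q$ be a graded quotient such that $h=\dim_k\A_2\in\{6,7\}$ and $\dim_k\A_3\ge h+3$.
\begin{enumerate}[\rm(1)]
\item If $h=6$, then $\q_2=gS_1$ for a linear form $g$.
\item Let $f:S_2\to\A_2$ be $k$-linear, with $Z_if(Z_jZ_l)=Z_jf(Z_iZ_l)$ for all $i,j,l$. Then for some $\lambda\in k$ the map $S_2\to\A_2$, $p\mapsto f(p)-\lambda p$, has rank at most $h-6$.
\end{enumerate}
\end{lem}

\begin{proof}
The identities in (2) correspond to generators of the syzygies of $S_+^2$. If $D$ is a graded quotient of $S$ of depth at least two, then $\Hom_S(S_+^2,D)=D$. Consequently, a map $S_2\to D_2$ satisfying these identities in $D_3$ is a scalar multiple of the natural one.

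Suppose first that the forms in $\q_2$ have a common factor. Then $\q_2=gU$, where $g$ is linear and $U\subseteq S_1$ has codimension $h-6$. This gives (1), and shows that $g\A_1$ and $g\A_2$ have dimension at most $h-6$. So $\A/g\A$ has dimension $6$ in degree two and at least $9$ in degree three. In these degrees it agrees with $S/(g)$, or with the quotient of $S/(g)$ by one cubic. Both rings have depth at least two. Hence $f$ is a scalar modulo $g\A_1$, which proves (2).

Otherwise $\q_2$ contains a regular sequence $q_1,q_2$. The ring $C=S/(q_1,q_2)$ has $\dim_kC_2=8$ and $\dim_kC_3=12$. Choose $q\in\q_2$ nonzero in $C$, and put $D=C/qC$. Then $\dim_kqC_1\le9-h\le3$. So the annihilator of $qC$ in $S$, an unmixed ideal of height two, contains a linear form and is therefore a complete intersection. It follows that $qC$ has depth two and that $D$ has positive depth.

If $h=6$, there is $q'\in\q_2$ nonzero in $D$, and $q'D_1\ne0$. For both values of $h$ we thus obtain $\dim_kqC_1\le2$, and the annihilator of $qC$ is generated by two linear forms $g_1,g_2$. Write $q_i=c_{i1}g_1+c_{i2}g_2$. By linkage \cite{PS}, the ideal
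\[
(q_1,q_2):(g_1,g_2)=(q_1,q_2,\det(c_{ij}))
\]
is Cohen--Macaulay of height two. It contains $q$, so it equals $(q_1,q_2,q)$. Thus $D$ is Cohen--Macaulay of dimension two, with $\dim_kD_2=7$ and $\dim_kD_3=10$.

If $h=6$, the annihilator of $q'D$ in $S$ has height two. Then $\dim_kq'D_1\ge2$ and $\dim_k\A_3\le8$, against the hypothesis. So $h=7$, and $\A$ agrees with $D$ in degrees two and three. Hence $f$ is a scalar.
\end{proof}

\section{The case where $r=2$}

This section is devoted to the following theorem.

\begin{thm}\label{two}
In Setting \ref{set}, suppose that $I\otimes_RJ$ is torsionfree, $\mu(I)=2$ and $s=\mu(J)\ge4$. Then $\e(R)\ge\max\{24,\,3s+6\}$.
\end{thm}

We shall bound the length of $J^2$ modulo a parameter by that of a symmetric square. For the particular graded rings of \cite{CGI}, a count of this kind appears there as the inequality $\binom{s+1}2\ge4s-3$.

We keep the hypotheses of the theorem. Write $I=(a_1,a_2)$ and $e=\e(R)$, and let $xR$ be a reduction of $\m$. Then $\ell(U/xU)=e$ for every fractional ideal $U$ containing a unit of $Q$.

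The syzygies of $(a_1,a_2)$ are the vectors $(a_2j,-a_1j)$ with $j\in J$. Tensoring this presentation with $J$ gives $\T(I\otimes_RJ)\cong(J:I)/J^2$; see \cite[Proposition 6.3]{GTTT}. Hence $J^2=R:I^2$. Define
\begin{align*}
X&=J/(J\cap(xR:\m LI)),\\
P&=J^2/(J^2\cap(xR:\m I^2)),\\
H&=J^2/(J^2\cap(xR:\m LI^2)).
\end{align*}
Multiplication in $Q$ induces a surjection $\Sym^2X\to P$. For a submodule $Y\subseteq X$ we write $YX\subseteq P$ for the span of the corresponding products. Multiplication by $a\in I$ induces a map $H\to X$. Its image $aH$ lies in $\m X$, because $L\subseteq\m$.

For finitely generated submodules $U,V$ of $Q$ with $UV\subseteq R$, put
\[
\rho(U,V)=\ell\bigl(U/(U\cap(xR:V))\bigr).
\]
Matlis duality over the self-injective ring $R/xR$ gives $\rho(U,V)=\rho(V,U)$. Since $xR:J=xI$ and $xR:J^2=xI^2$, we get
\begin{equation}\label{len}
\begin{gathered}
\ell(P)=e-\mu(I^2)\ge e-3,\\
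\ell(X)=e-\ell(I\otimes_RA),\qquad \ell(H)=e-\ell(I^2\otimes_RA),
\end{gathered}
\end{equation}
where $A=R/(xR+\m L)$. The length of $A$ equals that of the kernel of $x$ on $R/\m L$. This kernel contains $L/\m L$, and $\mu(L)=2s$. So
\[
\ell(A)=2s+\kappa\quad\text{with }\kappa\ge0 .
\]

Put $G=J/\m J$. Multiplication by $a_i$ gives a map $G\to A$. Let $K$ be the kernel of
\[
G^{\oplus2}\to A^{\oplus3},\qquad(t,t')\mapsto(a_2t,\ a_2t'-a_1t,\ -a_1t'),
\]
and let $G_1,G_2\subseteq G$ be its two projections. Then $G_1\cap G_2$ is the common kernel of $a_1$ and $a_2$ on $G$; let $n$ be its dimension. The kernel of either projection of $K$ also has dimension $n$. Hence $G_1$ and $G_2$ have the same dimension $d$, and
\[
\dim_kK=d+n,\qquad 2d-n\le s .
\]
Finally, put $\Delta=\kappa+d$, and let $\nu$ be the dimension of the kernel of $\Sym^2G\to P/\m P$.

\begin{lem}\label{count}
The following assertions hold.
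\begin{enumerate}[\rm(1)]
\item $\ell(X)=e-3s-2\kappa-n$ and $\ell(H)\ge\ell(X)-s-\Delta$.
\item $n+\nu\ge2d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The presentation of $I$ gives $\ell(I\otimes_RA)=2\ell(A)-(s-n)$. The image of $G^{\oplus2}\to A^{\oplus3}$ consists of relations among $a_1^2,a_1a_2,a_2^2$. So $\ell(I^2\otimes_RA)\le3\ell(A)-(2s-d-n)$. Now use \eqref{len}.

(2) Call $(u_1,u_2)\in G^{\oplus2}$ a null pair if $a_1u_1+a_2u_2=0$ in $A$. Since $\m L=a_1\m J+a_2\m J$, a null pair lifts to a pair in $J$ with $a_1u_1+a_2u_2\in xR$. For two such lifts,
\[
a_1(u_1v_2-u_2v_1)=(a_1u_1+a_2u_2)v_2-(a_1v_1+a_2v_2)u_2\in xJ,
\]
and likewise $a_2(u_1v_2-u_2v_1)\in xJ$. So $u_1v_2-u_2v_1$ vanishes in $P$.

For $(t,t')\in K$, the pairs $(0,t)$, $(t',0)$ and $(t,-t')$ are null. Therefore $G_1G_2\subseteq\Sym^2G$ vanishes in $P/\m P$, which gives $\nu\ge d^2-\binom n2$. As $n\le d$, this proves (2) unless $d=1$ and $n=0$. In that case a nonzero $(t,t')\in K$ has independent components, and $t^2$, $tt'$, $t'^2$ all vanish in $P/\m P$. So $\nu\ge3$.
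\end{proof}

Fix a set of representatives of $k$ in $R$, and let $\lambda$ range over it. We call $a=a_1+\lambda a_2$ \emph{good} if $\ell(aH)\ge\frac34\ell(H)$.

\begin{lem}\label{good}
All but at most three of the elements $a_1+\lambda a_2$ are good.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_4$ be four of them. It suffices to show that the sum of the kernels of the maps $c_i:H\to X$ is direct. Let $h_i\in J^2$ satisfy
\[
c_ih_i\,\m JI^2\subseteq xR\quad\text{and}\quad(h_1+\dots+h_4)\,\m JI^3\subseteq xR .
\]
Then $h_1\m J\,c_2c_3c_4\subseteq xR$. Since $I^3=c_1I^2+Rc_2c_3c_4$, we get $h_1\m JI^3\subseteq xR$, that is, $h_1=0$ in $H$. The same applies to the other $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $m=\mu(X)\le s$, and
\[
E=\begin{cases}3s-3+2\Delta&\text{if }m=s,\\ 3s-3+2\kappa+n&\text{if }m<s.\end{cases}
\]
By \eqref{len} and Lemma \ref{count} (1), we have $\ell(P)-\ell(X)\ge3s-3+2\kappa+n$. For a submodule $Y\subseteq\m X$, there is a surjection $\Sym^2(X/Y)\to P/YX$. When $m=s$, its kernel has length at least $\nu$. Lemmas \ref{sym} and \ref{count} (2) therefore give
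\begin{equation}\label{key}
E\le\varphi_m(\ell(X/Y))+\ell(YX)-\ell(Y).
\end{equation}
For $Y=0$ this reads
\begin{equation}\label{zero}
E\le\varphi_m(\ell(X)).
\end{equation}
So $3s-3\le(s-1)(e-3s)/2$, that is, $e\ge3s+6$.

Assume from now on that $e\le23$. Then $s$ is $4$ or $5$. Let $a$ be any good element and put $y=\ell(X/aH)$. By Lemma \ref{count} (1),
\begin{equation}\label{y}
m\le y\le\tfrac14\bigl(\ell(X)+3s+3\Delta\bigr).
\end{equation}
Let $b=(b_1,\dots,b_s)$ generate $J$. Let $\B$ be the quotient of $R[Z_1,\dots,Z_s]$ by the quadrics $p$ with $ap(b)=0$ in $X$ and the cubics $p$ with $ap(b)=0$ in $P$. Then $\B_2=aH$ and $\B_3=(aH)X$. If $\ell(X)-y\le8$, then \eqref{key} and Lemma \ref{mac} give
\begin{equation}\label{split}
E\le\varphi_m(y)+\psi(\ell(X)-y).
\end{equation}

\begin{claim}
We have $s=m=4$ and $\Delta=0$.
\end{claim}

Suppose $s=5$. Then $E\ge12$ and $\ell(X)\le8-2\kappa-n$. By \eqref{zero} we get $\ell(X)=8$, so that $\kappa=n=0$ and $\Delta=d\le2$. If $m\le4$, then $y\le7$ by \eqref{y}, and \eqref{split} gives $E\le9$. If $m=5$, then \eqref{zero} forces $\Delta=0$, so $y=5$ and \eqref{split} gives $E\le11$. Both are impossible.

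Hence $s=4$, $E\ge9$ and $\ell(X)\le11-2\kappa-n$. By \eqref{zero} we have $m\ge3$. If $m=3$, then \eqref{zero} forces $\kappa=n=0$. So $\Delta\le2$ and $3\le y\le7$, and \eqref{split} gives $E\le8$. Thus $m=4$ and $E=9+2\Delta$.

If $\Delta\ge3$, then \eqref{zero} gives $\ell(X)=11$. So $\kappa=n=0$ and $\Delta=d\le2$, which is absurd. Therefore $\Delta\le2$ and $4\le y\le7$. Now \eqref{split} gives $E\le10$, whence $\Delta=0$. This proves Claim 1.

\medskip
Put $u=\ell(\m X)=\ell(X)-4$. We now know that
\[
\ell(A)=8,\qquad u\le7,\qquad \ell(H)\ge u .
\]
For every good $a$ we have $y\le5$, so \eqref{key} gives $\ell(\B_3)\ge\ell(\B_2)+3$. By Lemma \ref{mac}, the algebra $\A=\B/\m\B$ satisfies the hypotheses of Lemma \ref{quad}. In particular
\begin{equation}\label{nine}
\ell(aH)\ge6\quad\text{and}\quad\ell((aH)X)\ge9 .
\end{equation}

\begin{claim}
There is a good element $a$ with $aH=\m X$.
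\end{claim}

If not, then $u=7$, and each good $a$ has $\ell(aH)=6$ and $aH=\A_2$. Let $a,a'$ be two distinct good elements. They generate $I$, so $H$ embeds in $aH\oplus a'H$. Lemma \ref{quad} (1) now shows that $H\cong S_2/(gS_1\cap g'S_1)$ for nonzero linear forms $g,g'$. So $\ell(H)$ is $6$ or $9$. However $7\le\ell(H)\le\frac43\ell(aH)=8$. This proves Claim 2.

\medskip
Fix such an element $a$. The assignment $p\mapsto a_2p(b)\in\m X=\B_2$ induces a map $f:S_2\to\A_2$ as in Lemma \ref{quad} (2). Lift the resulting scalar to $\lambda\in R$, and put
\[
a_0=a_2-\lambda a,\qquad \c=Ra_0+\m a .
\]
Then $I=(a,a_0)$. With $h=\dim_k\A_2$, the module $\c H=a_0H+\m\B_2$ has length at most $(h-6)+(u-h)\le1$.

\begin{claim}
The module $N=\{w\in J^3\mid\c w=0\text{ in }P\}$ has colength at most one in $J^3$.
\end{claim}

We may assume $N\ne J^3$. Then $\c H=R\xi\cong k$ for some $\xi$, and the $k$-linear map $\beta:G\to\xi X$, $j\mapsto\xi j$, is nonzero. Choose $c\in\c$ and $j,j'\in J$ with $cjj'\ne0$ in $X$. For every $j''\in J$ we have $(cjj')j''=(cjj'')j'$ in $P$. Hence $\beta(j'')\in k\beta(j')$, and $\beta$ has rank one. Let $J'\subseteq J$ be the preimage of $\Ker\beta$. Then $J'J^2\subseteq N$ and $\ell(J^3/J'J^2)\le1$. This proves Claim 3.

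\medskip
Put $V=\m\c I\subseteq\m I^2$. Since $aNV\subseteq\c N\m I^2\subseteq xR$, we have $\rho(aJ^3,V)\le1$. On the other hand $\m I^2=\m a^2+\m a_0I$, while $V$ contains $\m^2a^2+\m a_0I$. So $\m I^2/(V+xI^2)$ is a quotient of $\m/(\m^2+xR)$, and has length at most $\ell(A)-1=7$. As $aJ^3\cdot xI^2\subseteq xR$, the symmetry of $\rho$ yields
\[
\ell((aH)X)=\rho(aJ^3,\m I^2)\le\rho(aJ^3,V)+7\le8 .
\]
This contradicts \eqref{nine}. Hence $e\ge24$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{higher}}

\begin{proof}[Proof of Theorem \ref{main}]
The module $I^*$ is isomorphic to a faithful ideal, and $I\cong I^{**}$. So we may assume $2\le r\le s$. As $I$ is not principal, $L\ne R$, and Theorem \ref{three} gives $s\ge4$. If $r=2$, then $\e(R)\ge24$ by Theorem \ref{two}. If $r\ge3$, then $\e(R)\ge(r+1)(s+1)$ by Proposition \ref{CM}. This number is $20$ for $(r,s)=(3,4)$, and at least $24$ in all the other cases.
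\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Being torsionfree, $I\otimes_RI^*$ is isomorphic to the ideal $L=I(R:I)$. So $L$ is reflexive. By Theorem \ref{main}, the ideal $I_{\mathfrak p}$ is principal for each prime $\mathfrak p$ of height one, and hence $L_{\mathfrak p}=R_{\mathfrak p}$. Since $R$ is Cohen--Macaulay, it follows that $R:L=R$. Then $L=R:(R:L)=R$, so $I$ is invertible and therefore principal.
\end{proof}

\end{document}
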